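\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pd}{pd}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\D}{\mathsf D}
\newcommand{\Ddg}{\mathsf D_{\mathrm{dg}}}
\newcommand{\T}{\mathscr T}
\newcommand{\kk}{\mathbf k}
\newcommand{\CC}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
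\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Dg-lifts and the continuum hypothesis]{Uniqueness of dg-lifts and dg-enhancements\\ depends on the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the uniqueness problems for dg-lifts, Fourier--Mukai kernels and dg-enhancements have explicit instances which are independent of ZFC. Between any two complex varieties of dimension at least four there is a flat Noetherian correspondence whose pull-push functor has a unique dg-lift if and only if the continuum hypothesis fails. Gluing along a functor of this kind gives a compactly generated triangulated category which has a unique dg-enhancement under exactly the same condition.
\end{abstract}

\maketitle

\section*{Introduction}

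Many constructions with derived categories can only be carried out after choosing a \emph{dg-enhancement}, that is, a pretriangulated dg-category with the given homotopy category. It is therefore important to know how much of the enhancement is remembered by the triangulated category.

For the categories of algebraic geometry the answer is very satisfactory. Following the work of Lunts and Orlov \cite{LO}, uniqueness of enhancements has been established for the derived categories of all abelian categories and of all quasi-compact and quasi-separated schemes \cite{CNS}. There are also triangulated categories, linear over a field, with several enhancements \cite{RV-nonunique}, \cite{RSV} or with none \cite{RV-none}.

The same question can be asked for functors. A \emph{dg-lift} of a triangulated functor is a quasi-functor between the enhancements which induces it. For direct sum-preserving functors between derived categories of quasi-coherent sheaves on quasi-projective varieties, dg-lifts are the same as Fourier--Mukai kernels \cite{Toen}, \cite{LS}. Kernels need not exist \cite{RVN} and need not be unique \cite{CS-nonunique}; see \cite{CS-tour} for a survey. On the positive side, Genovese \cite{Genovese} proved that, for a flat morphism $f$ of separated Noetherian schemes over a field, both $f^*$ and $\mathbb Rf_*$ have unique dg-lifts.

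The next case to consider is a composite $\mathbb Rg_*\circ f^*$ of two such functors. In this paper we show that the usual axioms of set theory do not decide this case, and that they do not decide the uniqueness problem for enhancements either. All categories, functors and enhancements in the following statement are $\CC$-linear.

\begin{theorem*}[Theorem \ref{thm:geometric}, Corollary \ref{cor:kernels}, Corollary \ref{cor:CH}]
Let $X$ and $Y$ be complex varieties of dimension at least $4$. There is an explicit regular separated Noetherian scheme $Z$, with flat morphisms $f\colon Z\to X$ and $g\colon Z\to Y$, such that
\[
\mathbb Rg_*\circ f^*\colon\D(\QCoh(X))\to\D(\QCoh(Y))
\]
has a unique dg-lift if the continuum hypothesis fails, and infinitely many dg-lifts if it holds. If $X$ and $Y$ are quasi-projective, the same is true of its Fourier--Mukai kernels.

Moreover, there is an explicit dg-algebra $B$ such that $\D(B)$ has a unique dg-enhancement if and only if the continuum hypothesis fails.
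\end{theorem*}

No set theory enters the definition of these objects. For $X=Y=\mathbb P^4$ one takes
\[
Z=\mathbb A^4_K\setminus\{(t_1,\dots,t_4)\},\qquad K=\CC(t_1,\dots,t_4),
\]
with its projections to $\Spec K\to\mathbb P^4$ and to $\mathbb A^4_\CC\subset\mathbb P^4$. The dg-algebra $B$ is a triangular matrix algebra built from the analogous scheme in five variables. We work over any infinite field, classify all the dg-lifts, and find the exact cardinality at which uniqueness begins. The scheme $Z$ is not of finite type over the ground field, and the kernels are not coherent. We do not know whether independence also occurs for coherent kernels on projective varieties.

The proof is given in \S\ref{sec:results}. A dg-lift of our functor amounts to a complex of modules over $K\otimes A$, where $K$ is the function field of $X$ and $A$ is the ring of an affine open subset of $Y$. The triangulated functor only remembers the complex over $A$, with an action of $K$ up to homotopy. The complex has two cohomology modules, joined by the fundamental class of local duality. How much of the action of $K$ is needed to detect this class is governed by the projective dimension of a field of rational functions over a polynomial ring, which depends on the cardinality of the ground field by a theorem of Osofsky \cite{Osofsky}. For enhancements we also need to construct a triangulated equivalence between inequivalent dg-categories. This is the most technical step, and it is carried out in \S\ref{sec:equivalences}.

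Several ingredients have precedents. Canonaco and Stellari \cite{CS-nonunique} obtained non-unique kernels from an extension class which the functor does not see. Actions of function fields up to homotopy were used by Rizzardo and Van den Bergh \cite{RV-scalar}, and \S\ref{sec:equivalences} is in the spirit of their constructions in \cite{RV-none} and, with Symons, in \cite{RSV}. The closest earlier independence result known to us is due to Christensen, Keller and Neeman \cite{CKN}. They showed that the representability of homological functors on perfect complexes can depend on the cardinality of the ground field. That is an existence problem, whereas the problems treated here concern uniqueness.

\section{Preliminaries}

We fix an infinite field $\kk$. Algebras, categories and functors are $\kk$-linear, and $\otimes$ means $\otimes_\kk$. A \emph{variety} is a geometrically integral separated $\kk$-scheme of finite type. Dg-modules are right modules.

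Large categories may be treated as classes or by means of universes. Neither convention decides the continuum hypothesis; see \cite{Jech} for the set-theoretic background.

Throughout this section, $K$ is a field extension of $\kk$, $A$ is a commutative $\kk$-algebra, and $R=K\otimes A$.

\subsection{Dg-categories and dg-lifts}
For a dg-algebra $\Gamma$, we write $\D(\Gamma)$ for its derived category and $\Ddg(\Gamma)$ for the dg-category of h-projective dg-modules.

\begin{definition}
A \emph{dg-enhancement} of a triangulated category $\T$ is a pretriangulated dg-category $\mathscr D$ with a triangulated equivalence $H^0(\mathscr D)\cong\T$. It is \emph{unique} if any two such dg-categories are connected by quasi-equivalences.

A \emph{dg-lift} of a triangulated functor $\Phi\colon H^0(\mathscr D)\to H^0(\mathscr D')$ is a quasi-functor $F\colon\mathscr D\to\mathscr D'$ such that $H^0(F)\cong\Phi$ as triangulated functors. We count dg-lifts up to isomorphism of quasi-functors.
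\end{definition}

A complex $P$ of $R$-modules defines a triangulated functor
\[
\Phi_P=-\otimes_KP\colon\D(K)\to\D(A).
\]
By derived Morita theory \cite[\S7]{Toen}, tensor product gives a bijection between isomorphism classes in $\D(R)$ and isomorphism classes of quasi-functors $\Ddg(K)\to\Ddg(A)$ whose $H^0$ preserves direct sums. Hence the dg-lifts of $\Phi_P$ correspond to the isomorphism classes of objects $P'\in\D(R)$ with $\Phi_{P'}\cong\Phi_P$.

For $P,P'\in\D(R)$, we call a morphism $\psi\colon P\to P'$ in $\D(A)$ \emph{$K$-equivariant} if $a\psi=\psi a$ in $\D(A)$ for all $a\in K$. In that case $H^*(\psi)$ is $R$-linear.

\begin{lemma}\label{lem:field}
The triangulated functors $\Phi_P$ and $\Phi_{P'}$ are isomorphic if and only if there is a $K$-equivariant isomorphism $P\to P'$ in $\D(A)$.
\end{lemma}
\begin{proof}
An isomorphism of functors, evaluated at $K$, is $K$-equivariant by naturality. Conversely, let $\psi$ be a $K$-equivariant isomorphism. The category $\D(K)$ is equivalent to the category of graded vector spaces with a chosen homogeneous basis. For $V=\bigoplus_iK[n_i]$, put $\psi_V=\bigoplus_i\psi[n_i]$. These isomorphisms are compatible with shifts. A morphism $V\to V'$ sends each summand into a finite sum of summands, with components in $K$. Naturality therefore follows from equivariance.
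\end{proof}

An action up to homotopy of very few variables can be made strict. The following is an elementary instance of the lifting results of \cite{RV-scalar}.

\begin{lemma}\label{lem:rectify}
Let $\Gamma$ be a dg-algebra.
\begin{enumerate}
\item If $M,M'\in\D(\Gamma\otimes\kk[t])$, every morphism $M\to M'$ in $\D(\Gamma)$ which commutes with $t$ comes from a morphism in $\D(\Gamma\otimes\kk[t])$.
\item Every object of $\D(\Gamma)$ with two commuting endomorphisms $t_1,t_2$ is isomorphic, compatibly with these endomorphisms, to the restriction of an object of $\D(\Gamma\otimes\kk[t_1,t_2])$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exact sequence $0\to M\otimes\kk[t]\to M\otimes\kk[t]\to M\to0$ gives an exact sequence
\[
\Hom_{\D(\Gamma\otimes\kk[t])}(M,M')\to\Hom_{\D(\Gamma)}(M,M')\xrightarrow{\ [t,-]\ }\Hom_{\D(\Gamma)}(M,M'),
\]
which proves (1).

For (2), let $\Omega=\kk\langle t_1,t_2,h\rangle$, with $\deg h=-1$ and $dh=t_1t_2-t_2t_1$, be the standard free dg-resolution of $\kk[t_1,t_2]$. Represent the object by an h-projective dg-module and the endomorphisms by chain maps, and choose a null-homotopy of their commutator. These data define an action of $\Omega$. We conclude because restriction along the quasi-isomorphism $\Gamma\otimes\Omega\to\Gamma\otimes\kk[t_1,t_2]$ is an equivalence of derived categories.
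\end{proof}

\subsection{Gluing}\label{subsec:gluing}
Let $\Gamma$ be a dg-algebra and $P$ a dg $\Gamma$-$A$-bimodule. We set
\[
B_\Gamma(P)=\begin{pmatrix}\Gamma&P\\0&A\end{pmatrix},\qquad \T_\Gamma(P)=\D(B_\Gamma(P)).
\]
This is the gluing of $\D(\Gamma)$ and $\D(A)$ along $P$; compare \cite{KL}. A dg-module over $B_\Gamma(P)$ is a triple $W=(V,M,\varphi)$, where $V$ is a dg $\Gamma$-module, $M$ is a complex of $A$-modules and $\varphi\colon V\otimes_\Gamma P\to M$ is an $A$-linear chain map. We omit $\varphi$ when it is evident.

Extension of scalars along the projections $B_\Gamma(P)\to\Gamma$ and $B_\Gamma(P)\to A$ sends $W$ to $V$ and to $C(W)=\Cone(V\otimes^{\mathbb L}_\Gamma P\to M)$, respectively. Hence
\begin{equation}\label{eq:adj}
\begin{split}
\Hom(W,(V',0))&=\Hom_{\D(\Gamma)}(V,V'),\\
\Hom(W,(0,M'))&=\Hom_{\D(A)}(C(W),M').
\end{split}
\end{equation}
For $W'=(V',M',\varphi')$, the triangle $(0,M')\to W'\to(V',0)$ then gives an exact sequence
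\begin{equation}\label{eq:les}
\begin{split}
\Hom_{\D(\Gamma)}(V,V'[-1])&\xrightarrow{\partial}\Hom_{\D(A)}(C(W),M')\to\Hom(W,W')\\
&\to\Hom_{\D(\Gamma)}(V,V')\xrightarrow{\partial}\Hom_{\D(A)}(C(W),M'[1]).
\end{split}
\end{equation}

Now take $\Gamma=K$. The objects $G_1=(K,P)$ and $G_2=(0,A)$ are compact generators of $\T_K(P)$, with graded endomorphism algebras $K$ and $A$. We have $\Hom^*(G_1,G_2)=0$ and
\begin{equation}\label{eq:generators}
\Hom^*(G_2,G_1)=H^*(P),\quad\Hom^*(G_1,W)=H^*(V),\quad\Hom^*(G_2,W)=H^*(M).
\end{equation}
Under these identifications, $H^*(\varphi)$ is composition of morphisms.

\begin{lemma}\label{lem:enh}
Every dg-enhancement $\mathscr D$ of $\T_K(P)$ is quasi-equivalent to $\Ddg(B_K(P'))$ for a complex of $R$-modules $P'$ with the following property. There is a triangulated equivalence $\Theta\colon\T_K(P')\to\T_K(P)$, with isomorphisms $\Theta(G_i)\cong G_i$ which induce the identity on the endomorphism algebras $K$ and $A$. In particular, $H^*(P')\cong H^*(P)$ as graded $R$-modules.
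\end{lemma}
\begin{proof}
Let $\mathscr G\subset\mathscr D$ be the full dg-subcategory on two objects corresponding to $G_1$ and $G_2$. They are compact generators, so the restricted Yoneda functor is a quasi-equivalence between $\mathscr D$ and the derived dg-category of $\mathscr G$; see \cite[\S4]{Keller} or \cite[\S1]{LO}.

Put $\Gamma_i=\tau^{\le0}\mathscr G(G_i,G_i)$ and $N=\mathscr G(G_2,G_1)$. As $\mathscr G(G_1,G_2)$ is acyclic, the inclusion of the dg-subcategory with morphism complexes $\Gamma_1$, $\Gamma_2$, $N$ and $0$ is a quasi-equivalence. The equivalence $H^0(\mathscr D)\cong\T_K(P)$ provides quasi-isomorphisms $\Gamma_1\to K$ and $\Gamma_2\to A$. Choose a semi-free bimodule resolution $N'\to N$ and put $P'=K\otimes_{\Gamma_1}N'\otimes_{\Gamma_2}A$. Then $N'\to P'$ is a quasi-isomorphism. The resulting zig-zag of quasi-equivalences gives both assertions.
\end{proof}

\subsection{Projective dimension and cardinality}
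The only input involving cardinalities is the following theorem.

\begin{theorem}[Osofsky \cite{Osofsky}, {\cite[Chapter 2]{Osofsky-book}}]\label{thm:osofsky}
Let $m\ge0$ and $s\ge1$ be integers.
\begin{enumerate}
\item If a commutative ring has cardinality at most $\aleph_m$, each of its localizations has projective dimension at most $m+1$ over it.
\item If $F$ is a field with $|F|\ge\aleph_{s-1}$, then $F(z_1,\dots,z_s)$ has projective dimension $s$ over $F[z_1,\dots,z_s]$.
\end{enumerate}
\end{theorem}

Part (1) is a special case of the bound $m+1$ for the projective dimension of an $\aleph_m$-presented flat module.

\section{Results on uniqueness of dg-lifts and dg-enhancements}\label{sec:results}

\subsection{Setup}\label{subsec:setup}
We fix integers $3\le d\le n$, a field extension $K$ of $\kk$ with algebraically independent elements $t_1,\dots,t_d\in K$, and a smooth affine variety $\Spec A$ of dimension $n$. The ring $R=K\otimes A$ is a smooth $K$-algebra and a domain of dimension $n$.

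Choose a prime $\p\subset A$ with $\dim A/\p=d$. By choosing a transcendence basis, we view its residue field $\kappa(\p)$ as a finite extension of $\kk(t_1,\dots,t_d)$. Let $L$ be a field which is a quotient of
\[
K\otimes_{\kk(t_1,\dots,t_d)}\kappa(\p).
\]
It is finite over $K$. The image of $R\to L$ is therefore a field containing $K$ and $A/\p$, so it is all of $L$. Thus $L=R/\m$ for a maximal ideal $\m$ with $\m\cap A=\p$. We put
\[
Z=\Spec R\setminus\{\m\},\qquad E=H^n_\m(R),
\]
and write $\widehat R\cong L[[y_1,\dots,y_n]]$ for the completion of $R$ at $\m$. The basic example is
\begin{equation}\label{eq:basic}
n=d,\qquad K=\kk(t_1,\dots,t_n),\qquad A=\kk[x_1,\dots,x_n],\qquad\m=(x_1-t_1,\dots,x_n-t_n).
\end{equation}

Since $R_\m$ is regular of dimension $n$, the other local cohomology modules vanish, $E$ is an injective hull of $L$, and $\End_R(E)=\widehat R$. We identify $L$ with the socle of $E$. The local cohomology triangle reads
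\[
R\to\mathbb R\Gamma(Z,\mathcal O_Z)\to E[1-n]\xrightarrow{\gamma[1-n]}R[1]
\]
for a class $\gamma\in\Ext^n_R(E,R)$. If $N$ is an $R$-module supported at $\m$, then $\RHom_R(N,\mathbb R\Gamma(Z,\mathcal O_Z))=0$ by adjunction. Hence composition with $\gamma$ is an isomorphism
\begin{equation}\label{eq:duality}
\Hom_R(N,E)\xrightarrow{\sim}\Ext^n_R(N,R).
\end{equation}
In particular, $\Ext^n_R(E,R)=\widehat R\gamma$, and the $R$-module $\Ext^n_R(L,R)$ is generated by $c=\gamma|_L$.

For $u\in\widehat R$, define $P_u\in\D(R)$ by the triangle
\begin{equation}\label{eq:Pu}
R\to P_u\xrightarrow{\pi}E[1-n]\xrightarrow{(\gamma\circ u)[1-n]}R[1].
\end{equation}
Thus $P_1\cong\mathbb R\Gamma(Z,\mathcal O_Z)$ and $P_0\cong R\oplus E[1-n]$.

\begin{lemma}\label{lem:classify}
Every object of $\D(R)$ with the same cohomology modules as $P_1$ is isomorphic to some $P_u$. We have $P_u\cong P_v$ if and only if $u$ and $v$ generate the same ideal of $\widehat R$. If $u$ is not a unit, there is a morphism $\iota\colon L[1-n]\to P_u$ in $\D(R)$ which induces the inclusion $L\subset E$.
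\end{lemma}
\begin{proof}
By the truncation triangle, objects with cohomology $R$ in degree $0$ and $E$ in degree $n-1$ are classified by the orbits of $\operatorname{Aut}_R(E)\times\operatorname{Aut}_R(R)=\widehat R^\times\times R^\times$ on $\Ext^n_R(E,R)=\widehat R\gamma$. This gives the first two assertions. A non-unit $u$ annihilates the socle, so $L[1-n]\to E[1-n]$ factors through $\pi$.
\end{proof}

The next two lemmas describe what happens when some or all of the action of $K$ is forgotten.

\begin{lemma}\label{lem:small}
If $|\kk|\le\aleph_m$, then $\Ext^q_A(E,R)=0$ for $q\ge n-d+m+2$.
\end{lemma}
\begin{proof}
Since $\m\cap A=\p$, the module $E$ is a module over the regular local ring $A_\p$, of dimension $n-d$. As $|A|=|\kk|$, Theorem \ref{thm:osofsky}(1) gives
\[
\pd_AE\le\pd_{A_\p}E+\pd_AA_\p\le(n-d)+(m+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
Let $1\le r<d$ and $S=\kk[t_1,\dots,t_r]\subset K$. Assume $|\kk|\ge\aleph_{d-r-1}$. Then no morphism $L[1-n]\to P_1$ in $\D(S\otimes A)$ induces an isomorphism from $L$ onto the socle of $H^{n-1}(P_1)=E$.
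\end{lemma}
\begin{proof}
The composite of such a morphism with $\pi$ would be, up to shift, an automorphism of $L$ followed by the inclusion in $E$. By \eqref{eq:Pu}, the class $c$ would then vanish in $\D(S\otimes A)$. Put $F=\kk(t_1,\dots,t_r)$ and $\Lambda=F\otimes A$. This is a localization of $S\otimes A$, so $\D(\Lambda)\to\D(S\otimes A)$ is fully faithful. It is therefore enough to show that $c\neq0$ in $\D(\Lambda)$.

We first prove that $\pd_\Lambda L\ge n$. Let $\q=\m\cap\Lambda$. The subring $\Lambda/\q\subset L$ is generated by $F$ and $A/\p$, so its fraction field is $\kappa(\p)$. This has transcendence degree $d-r$ over $F$. Put $h=n-d+r$. By Noether normalization \cite[Theorem 13.3]{Eisenbud}, $\Lambda$ is finite over a polynomial subring $\Pi=F[z_1,\dots,z_n]$ with $\q\cap\Pi=(z_1,\dots,z_h)$. As a $\Pi$-module, $L$ is a nonzero direct sum of copies of the fraction field of $\overline\Pi=\Pi/(z_1,\dots,z_h)$. Theorem \ref{thm:osofsky}(2) and the first change of rings theorem \cite[Theorem 4.3.3]{Weibel} give
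\[
\pd_\Pi L=h+\pd_{\overline\Pi}L=h+(d-r)=n.
\]
The regular domain $\Lambda$ is finite over $\Pi$, hence projective over it. It follows that $\pd_\Lambda L\ge\pd_\Pi L=n$.

Now choose a resolution
\[
0\to L_n\to L_{n-1}\to\dots\to L_0\to L\to0
\]
by finitely generated projective $R$-modules, and let $e\in\Ext^n_R(L,L_n)$ be its class. Since $R$ is free over $\Lambda$, this is also a projective resolution over $\Lambda$. If $e$ vanished over $\Lambda$, the map $L_n\to L_{n-1}$ would split over $\Lambda$, and we would have $\pd_\Lambda L<n$. So $e\ne0$ in $\D(\Lambda)$.

Finally, $\Ext^n_R(L,L_n)=\Ext^n_R(L,R)\otimes_RL_n$, and the first factor is generated by $c$. Hence $e=\lambda[n]\circ c$ for some $R$-linear map $\lambda\colon R\to L_n$. Therefore $c\ne0$ in $\D(\Lambda)$.
\end{proof}

\subsection{Uniqueness of dg-lifts in the affine case}

\begin{theorem}\label{thm:lifts}
In the setup of \S\ref{subsec:setup}, consider $\Phi_{P_1}\colon\D(K)\to\D(A)$.
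\begin{enumerate}
\item If $|\kk|\ge\aleph_{d-2}$, it has a unique dg-lift.
\item If $|\kk|\le\aleph_{d-3}$, its dg-lifts are in bijection with the principal ideals of $\widehat R$, the ideal $(u)$ corresponding to $P_u$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:field} and \ref{lem:classify}, the dg-lifts are given by those $P_u$ which admit a $K$-equivariant isomorphism $\psi\colon P_u\to P_1$ in $\D(A)$.

Assume $|\kk|\ge\aleph_{d-2}$, and suppose that $\psi$ exists for a non-unit $u$. Take $\iota$ as in Lemma \ref{lem:classify}. The composite $\psi\iota\colon L[1-n]\to P_1$ commutes with $t_1$, so it lifts to $\D(\kk[t_1]\otimes A)$ by Lemma \ref{lem:rectify}(1). It maps $L$ isomorphically onto the socle, because $H^{n-1}(\psi)$ is an $R$-linear automorphism of $E$. This contradicts Lemma \ref{lem:large} with $r=1$. Hence $u$ is a unit and $P_u\cong P_1$, which proves (1).

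Assume $|\kk|\le\aleph_{d-3}$, and let $u$ be arbitrary. In the exact sequence
\[
\Ext^{n-1}_A(E,R)\to\Hom_{\D(A)}(P_u,R)\to\Hom_A(R,R)\to\Ext^n_A(E,R)
\]
the outer terms vanish by Lemma \ref{lem:small}. So there is a unique $\rho\colon P_u\to R$ in $\D(A)$ which restricts to the identity of $R$. For $a\in K$, both $a\rho$ and $\rho a$ restrict to multiplication by $a$, so they are equal. Thus
\[
(\rho,\pi)\colon P_u\to R\oplus E[1-n]=P_0
\]
is a $K$-equivariant isomorphism in $\D(A)$. All the functors $\Phi_{P_u}$ are therefore isomorphic, and (2) follows from Lemma \ref{lem:classify}.
\end{proof}

\subsection{Uniqueness of dg-enhancements}
The glued triangulated category remembers more than the functor, and the threshold moves down by exactly one step. We first check that the two obvious candidates for an enhancement are different.

\begin{lemma}\label{lem:inequivalent}
The dg-categories $\Ddg(B_K(P_1))$ and $\Ddg(B_K(P_0))$ are not quasi-equivalent.
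\end{lemma}
\begin{proof}
We characterize $G_1\in\T_K(P_u)$ up to shift. Call an object \emph{finite} if the graded morphisms to it from each compact object form a finite-dimensional $\kk$-vector space. Since $K$ is infinite-dimensional over $\kk$, the finite objects are the $(0,M)$ with $H^*(M)$ finite-dimensional.

If $W=(V,M,\varphi)$ is compact, then $C(W)$ is a perfect complex of $A$-modules, as this holds for $G_1$ and $G_2$. A nonzero perfect complex has a nonzero morphism to a shift of the residue field of some closed point. By \eqref{eq:adj}, the object $W$ is thus left orthogonal to all finite objects if and only if $C(W)=0$, that is, $W\cong V\otimes_KG_1$. The indecomposable compact objects with this property are exactly the shifts of $G_1$.

Suppose that $F\colon\Ddg(B_K(P_1))\to\Ddg(B_K(P_0))$ is an invertible quasi-functor. After a shift we may assume $F(G_1)\cong G_1$. Then $F$ preserves the right orthogonal of the shifts of $G_1$, which is $\D(A)$. Hence $F(G_2)\cong(0,N)$ for a generator $N$ of $\D(A)$. The quasi-functor $F$ identifies the dg-endomorphism algebras of corresponding objects, and it identifies the bimodule $\RHom(G_2,G_1)=P_1$ with
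\[
\RHom_A(N,P_0)=\RHom_A(N,R)\oplus\RHom_A(N,E[1-n]).
\]
This is a decomposition of bimodules over $K$ and $\RHom_A(N,N)$, and both summands are nonzero. So $P_1$ is decomposable in $\D(R)$. This is impossible, since $\End_{\D(R)}(P_1)=H^0(Z,\mathcal O_Z)=R$ is a domain.
\end{proof}

\begin{theorem}\label{thm:enh}
In the setup of \S\ref{subsec:setup}, the triangulated category $\T_K(P_1)$ has a unique dg-enhancement if and only if $|\kk|\ge\aleph_{d-3}$.
\end{theorem}
\begin{proof}
Assume $|\kk|\ge\aleph_{d-3}$. By Lemmas \ref{lem:enh} and \ref{lem:classify}, any enhancement is quasi-equivalent to some $\Ddg(B_K(P_u))$ for which there is an equivalence
\[
\Theta\colon\T_K(P_u)\to\T_K(P_1)
\]
as in Lemma \ref{lem:enh}. We must show that $u$ is a unit. Suppose it is not.

Take $\iota\colon L[1-n]\to P_u$ as in Lemma \ref{lem:classify}, and represent the map to its cone by a chain map $\varphi\colon P_u\to M$ of complexes of $R$-modules. Then $W=(K,M,\varphi)$ is an object of $\T_K(P_u)$ on which $K$ acts by endomorphisms. The map $H^*(\varphi)$ is surjective, and its kernel is the socle of $H^{n-1}(P_u)$.

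The field $K$ acts on $\Theta(W)$ in the triangulated category. Put $S=\kk[t_1,t_2]$. By Lemma \ref{lem:rectify}(2), we may represent $\Theta(W)$, with its endomorphisms $t_1$ and $t_2$, by a dg-module $(V',M',\varphi')$ over $B_K(P_1)\otimes S$. By \eqref{eq:generators}, the cohomology of $V'$ is $K$ in degree $0$, with each $t_i\in S$ acting by multiplication. Hence $V'\cong K$ in $\D(K\otimes S)$, and we may view $\varphi'$ as a morphism
\[
P_1\cong V'\otimes_KP_1\to M'\qquad\text{in }\D(S\otimes A).
\]
By \eqref{eq:generators} again, $\Theta$ identifies $H^*(\varphi')$ with $H^*(\varphi)$, through an $R$-linear isomorphism of their sources. So $H^*(\varphi')$ is surjective, and its kernel is the socle of $H^{n-1}(P_1)$. The fibre of $\varphi'$ is then a morphism $L[1-n]\to P_1$ in $\D(S\otimes A)$ inducing the inclusion of the socle. This contradicts Lemma \ref{lem:large} with $r=2$.

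Conversely, assume $|\kk|<\aleph_{d-3}$. Then $d\ge4$ and $|\kk|\le\aleph_{d-4}$. The proof of Theorem \ref{thm:lifts}(2) gives a $K$-equivariant isomorphism $P_1\to P_0$ in $\D(A)$. Both objects are isomorphic to $R\oplus E[1-n]$ in $\D(A)$, so Lemma \ref{lem:small} gives
\[
\Hom_{\D(A)}(P_1,P_0[-1])\cong\Ext^{n-2}_A(E,R)=0.
\]
These two facts imply that $\T_K(P_1)$ and $\T_K(P_0)$ are equivalent as triangulated categories. This is Proposition \ref{prop:equivalence}, whose proof is postponed to \S\ref{sec:equivalences}. By Lemma \ref{lem:inequivalent}, the enhancement is not unique.
\end{proof}

\subsection{Applications}

\subsubsection{Flat correspondences}
Let $X$ and $Y$ be varieties of dimension at least $d\ge3$. Let $\eta\colon\Spec K\to X$ be the generic point, and let $j\colon\Spec A\to Y$ be a nonempty smooth affine open subset. Choose $Z$ as in \S\ref{subsec:setup}, and consider the projections
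\[
f\colon Z\to\Spec K\xrightarrow{\eta}X,\qquad g\colon Z\to\Spec A\xrightarrow{j}Y.
\]
The scheme $Z$ is regular, separated and Noetherian, and both morphisms are flat.

\begin{theorem}\label{thm:geometric}
The functor $\mathbb Rg_*\circ f^*\colon\D(\QCoh(X))\to\D(\QCoh(Y))$ has a unique dg-lift if $|\kk|\ge\aleph_{d-2}$. Otherwise it has infinitely many dg-lifts, in bijection with the principal ideals of $\widehat R$.
\end{theorem}
\begin{proof}
The morphisms $\eta$ and $j$ are flat and affine. Their pullback and pushforward functors are therefore exact and induce adjoint quasi-functors, with $\eta^*\eta_*\cong1$ and $j^*j_*\cong1$. The projection formula gives
\[
\mathbb Rg_*\circ f^*\cong j_*\circ\Phi_{P_1}\circ\eta^*.
\]
If $F'$ is a dg-lift of $\Phi_{P_1}$, then $j_*F'\eta^*$ is a dg-lift of $\mathbb Rg_*\circ f^*$, and $j^*(j_*F'\eta^*)\eta_*\cong F'$.

If $F$ is a dg-lift of $\mathbb Rg_*\circ f^*$, then $j^*F\eta_*$ is a dg-lift of $\Phi_{P_1}$. The functor $H^0(F)$ vanishes on the kernel of $\eta^*$ and takes values in the essential image of $j_*$. So the morphism $F\to j_*j^*F\eta_*\eta^*$ given by the units is an isomorphism on every object, hence an isomorphism of quasi-functors.

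The dg-lifts of the two functors are thus in bijection, and we apply Theorem \ref{thm:lifts}.
\end{proof}

\subsubsection{Fourier--Mukai kernels}
Let $X$ and $Y$ be quasi-projective. By \cite[Theorem 8.9]{Toen}, isomorphism classes in $\D(\QCoh(X\times Y))$ are in bijection with isomorphism classes of direct sum-preserving quasi-functors between the derived dg-categories of $X$ and $Y$. By \cite[Theorem 1.1]{LS}, the quasi-functor attached to a kernel is a dg-lift of its Fourier--Mukai functor. Theorem \ref{thm:geometric} therefore has the following translation.

\begin{corollary}\label{cor:kernels}
If $X$ and $Y$ are quasi-projective, $\mathbb Rg_*\circ f^*$ has a unique Fourier--Mukai kernel when $|\kk|\ge\aleph_{d-2}$, and infinitely many non-isomorphic kernels otherwise.\qed
\end{corollary}

\subsubsection{The continuum hypothesis}

\begin{corollary}\label{cor:CH}
Let $\kk=\CC$. Let $X$ and $Y$ be varieties of dimension at least $4$, and construct $f$ and $g$ with $d=4$. Let
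\[
B=\begin{pmatrix}\CC(t_1,\dots,t_5)&\mathbb R\Gamma(Z_5,\mathcal O)\\0&\CC[x_1,\dots,x_5]\end{pmatrix},
\qquad Z_5=\mathbb A^5_{\CC(t_1,\dots,t_5)}\setminus\{(t_1,\dots,t_5)\},
\]
where $\mathbb R\Gamma(Z_5,\mathcal O)$ is the \v Cech complex of the cover by the open sets $x_i\ne t_i$. The following are equivalent:
\begin{enumerate}
\item the continuum hypothesis fails;
\item $\mathbb Rg_*\circ f^*$ has a unique dg-lift;
\item $\D(B)$ has a unique dg-enhancement.
\end{enumerate}
In particular, if ZFC is consistent, then (2) and (3) are independent of it.
\end{corollary}
\begin{proof}
Since $|\CC|=2^{\aleph_0}$, condition (1) says that $|\CC|\ge\aleph_2$. Apply Theorem \ref{thm:geometric} with $d=4$, and Theorem \ref{thm:enh} to the example \eqref{eq:basic} with $d=5$. The last assertion follows from the theorems of G\"odel and Cohen \cite{Jech}.
\end{proof}

\begin{remark}
By varying $d$, each inequality $2^{\aleph_0}\ge\aleph_m$, for an integer $m\ge2$, becomes equivalent to the uniqueness of a dg-lift, and also to the uniqueness of a dg-enhancement. The case $d=3$ of \eqref{eq:basic} shows, in ZFC, that uniqueness of dg-lifts does not obey a Lefschetz principle. The same formula defines an endofunctor of $\D(\QCoh(\mathbb P^3))$ with infinitely many dg-lifts over $\overline{\mathbb Q}$, and with exactly one over $\CC$.
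\end{remark}

\section{Constructing triangulated equivalences}\label{sec:equivalences}

This section completes the proof of Theorem \ref{thm:enh}. It does not use \S\ref{sec:results}.

\subsection{The result}
We return to an arbitrary field extension $K$ of $\kk$ and an arbitrary commutative $\kk$-algebra $A$.

\begin{proposition}\label{prop:equivalence}
Let $P$ and $P'$ be complexes of $K\otimes A$-modules. Assume that there is a $K$-equivariant isomorphism $\psi\colon P\to P'$ in $\D(A)$, and that $\Hom_{\D(A)}(P,P'[-1])=0$. Then $\T_K(P)$ and $\T_K(P')$ are equivalent as triangulated categories.
\end{proposition}

We will find a dg-algebra $Q$ over which $P$ and $P'$ become isomorphic, and recover both triangulated categories from one non-full subcategory of the gluing over $Q$.

\subsection{Making the isomorphism linear}

\begin{lemma}\label{lem:Q}
Under the assumptions of Proposition \ref{prop:equivalence}, there is a morphism of dg-algebras $\varepsilon\colon Q\to K$ such that $H^0(\varepsilon)$ is an isomorphism and $P\cong P'$ in the derived category of dg $Q$-$A$-bimodules.
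\end{lemma}
\begin{proof}
We may assume that $P$ is semi-free over $K\otimes A$, hence over $A$. Represent $\psi$ by an $A$-linear chain map. Its cone $C_\psi$ is acyclic, and there is an exact sequence
\begin{equation}\label{eq:cone}
0\to P'\to C_\psi\to P[1]\to0,
\end{equation}
which splits as a sequence of graded $A$-modules.

Let $Q\subset K\times\Hom^\bullet_A(C_\psi,C_\psi)$ consist of the pairs $(a,q)$ such that $q$ preserves $P'$ and induces multiplication by $a$ on both $P'$ and $P[1]$. Since $K$ acts on $P$ and $P'$ by chain maps, $Q$ is a dg-subalgebra. Its projection $\varepsilon$ to $K$ fits into an exact sequence of complexes
\[
0\to\Hom^\bullet_A(P[1],P')\to Q\xrightarrow{\varepsilon}K\to0.
\]
In cohomology we obtain an exact sequence
\[
\Hom_{\D(A)}(P,P'[-1])\to H^0(Q)\to K\to\Hom_{\D(A)}(P,P'),
\]
whose last map is $a\mapsto\pm(\psi a-a\psi)$. The first term and the last map vanish by assumption, so $H^0(\varepsilon)$ is an isomorphism.

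By construction, \eqref{eq:cone} is an exact sequence of dg $Q$-$A$-bimodules, where $Q$ acts on the outer terms through $\varepsilon$. As the middle term is acyclic, the connecting morphism gives the required isomorphism.
\end{proof}

\subsection{Base change}\label{subsec:basechange}
Let $\Gamma\to\Gamma'$ be a morphism of dg-algebras and $P$ a dg $\Gamma'$-$A$-bimodule. Extension of scalars along $B_\Gamma(P)\to B_{\Gamma'}(P)$ is a triangulated functor
\[
\T_\Gamma(P)\to\T_{\Gamma'}(P),\qquad W\mapsto W_{\Gamma'}.
\]
It replaces the component $V$ of $W=(V,M,\varphi)$ by $V\otimes^{\mathbb L}_\Gamma\Gamma'$. It does not change $M$, because the two matrix algebras have the same second column. It does not change $C(W)$, because it is compatible with the projections to $A$. Hence it induces a morphism between the sequences \eqref{eq:les} for $\Gamma$ and $\Gamma'$, which is the identity on the two terms computed in $\D(A)$.

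We first apply this to $\kk\to K$.

\begin{lemma}\label{lem:forms}
Every object of $\T_K(P)$ is isomorphic to the base change of an object of $\T_\kk(P)$. Every distinguished triangle of $\T_K(P)$ is isomorphic to the base change of a distinguished triangle of $\T_\kk(P)$.
\end{lemma}
\begin{proof}
Let $W=(V,M,\varphi)\in\T_K(P)$, and let $V_0$ be the $\kk$-span of any homogeneous $K$-basis of $H^*(V)$. Choosing cocycles, we get a chain map $V_0\to V$. Put $W_0=(V_0,M,\varphi_0)$, where $\varphi_0$ is the composite $V_0\otimes P\to V\otimes_KP\to M$. The induced morphism $(W_0)_K\to W$ is a quasi-isomorphism on both components. This proves the first assertion.

For the second, it suffices to show that every morphism $w\colon W\to W'$ is isomorphic to a base change. Let $a\colon H^*(V)\to H^*(V')$ be the induced $K$-linear map. Choose homogeneous bases such that $a$ sends each basis vector to a basis vector or to zero, and form $W_0$ and $W_0'$ as above. Then $a$ is the base change of a map $a_0\colon V_0\to V_0'$.

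Compare the sequences \eqref{eq:les} for $\kk$ and $K$. We have $\partial(a_0)=\partial(a)=0$, so $a_0$ comes from a morphism $w_0\colon W_0\to W_0'$. The difference $w-(w_0)_K$ comes from the second term of \eqref{eq:les}, which is the same in both sequences. After correcting $w_0$ by such an element, we have $w=(w_0)_K$.
\end{proof}

Now let $\varepsilon\colon Q\to K$ be a morphism of dg-algebras such that $H^0(\varepsilon)$ is an isomorphism. For complexes $V,V'$ of $\kk$-vector spaces, we have
\[
\Hom_{\D(Q)}(V\otimes Q,V'\otimes Q)=\Hom^0_\kk\bigl(H^*(V),H^*(V')\otimes H^*(Q)\bigr),
\]
where the right side consists of the graded maps of degree $0$. Call such a morphism \emph{special} if it sends $H^*(V)$ into $H^*(V')\otimes H^0(Q)$. Special morphisms are closed under linear combinations, composition and shifts, and they include all base changes of morphisms in $\D(\kk)$. Base change along $\varepsilon$ gives a bijection
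\begin{equation}\label{eq:special}
\{\text{special morphisms }V\otimes Q\to V'\otimes Q\}\xrightarrow{\sim}\Hom_{\D(K)}(V\otimes K,V'\otimes K).
\end{equation}

For a dg $Q$-$A$-bimodule $P$, we define a category $\mathscr S(P)$ with a shift functor. Its objects are those of $\T_\kk(P)$. A morphism from $W$ to $W'$ is a morphism $W_Q\to W'_Q$ in $\T_Q(P)$ whose component $V\otimes Q\to V'\otimes Q$ is special. Base change defines a functor $\T_\kk(P)\to\mathscr S(P)$ which commutes with shifts.

\begin{lemma}\label{lem:S}
Let $P$ be a complex of $K\otimes A$-modules, viewed as a dg $Q$-$A$-bimodule through $\varepsilon$. Then base change along $\varepsilon$ is an equivalence $\mathscr S(P)\to\T_K(P)$ which commutes with shifts.
\end{lemma}
\begin{proof}
The functor sends $W$ to $W_K$, so it is essentially surjective by Lemma \ref{lem:forms}. For full faithfulness, compare the sequences \eqref{eq:les} for $(W_Q,W'_Q)$ and $(W_K,W'_K)$.

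The map between their first terms is surjective by \eqref{eq:special}, and the map between their second terms is the identity. So the first boundary maps have the same cokernel, say $J$. The second boundary map for $Q$ factors through the one for $K$. We obtain a morphism of short exact sequences
\[
\begin{array}{ccccccccc}
0&\to&J&\to&\Hom_{\mathscr S(P)}(W,W')&\to&\{a\text{ special}:\partial a=0\}&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&J&\to&\Hom_{\T_K(P)}(W_K,W'_K)&\to&\ker\partial&\to&0.
\end{array}
\]
The right vertical map is bijective by \eqref{eq:special}, hence so is the middle one.
\end{proof}

\subsection{The proof of Proposition \ref{prop:equivalence}}
Choose $Q$ as in Lemma \ref{lem:Q}, together with quasi-isomorphisms $P\leftarrow P''\to P'$ of dg $Q$-$A$-bimodules. For $\Gamma=\kk$ and for $\Gamma=Q$, they induce quasi-isomorphisms of dg-algebras
\[
B_\Gamma(P)\leftarrow B_\Gamma(P'')\to B_\Gamma(P').
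\]
These commute with the projections to $\Gamma$ and with the maps induced by $\kk\to Q$. We obtain triangulated equivalences
\[
\theta_\kk\colon\T_\kk(P)\to\T_\kk(P'),\qquad\theta_Q\colon\T_Q(P)\to\T_Q(P'),
\]
which commute with base change and with passage to the component $V$. They therefore induce an equivalence $\mathscr S(P)\to\mathscr S(P')$.

Using Lemma \ref{lem:S} twice, we define an equivalence
\[
\Theta\colon\T_K(P)\xleftarrow{\ \sim\ }\mathscr S(P)\xrightarrow{\ \sim\ }\mathscr S(P')\xrightarrow{\ \sim\ }\T_K(P').
\]
All the functors and isomorphisms of functors used in its construction are compatible with shifts. So $\Theta$ commutes with shifts, and there is an isomorphism
\[
\Theta(W_K)\cong(\theta_\kk W)_K,
\]
natural in $W\in\T_\kk(P)$ and compatible with shifts.

By Lemma \ref{lem:forms}, any distinguished triangle of $\T_K(P)$ is isomorphic to $\Delta_K$ for a distinguished triangle $\Delta$ of $\T_\kk(P)$. Its image under $\Theta$ is isomorphic to $(\theta_\kk\Delta)_K$, which is distinguished. Hence $\Theta$ is a triangulated equivalence.\qed

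\end{document}
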